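\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Spec}{Spec}

\title{Noetherian algebras for which Gelfand-Kirillov dimension is not exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct simple noetherian domains over which an extension of a simple module by itself has larger Gelfand-Kirillov dimension than the simple module. Thus Gelfand-Kirillov dimension need not be exact for a noetherian algebra. The construction also realises every real number $\alpha\geq 2$ as the dimension of a simple module over a noetherian algebra. The algebras are not finitely generated.
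\end{abstract}
\maketitle

\section{Introduction}

We fix an algebraically closed field $\kk$, of any characteristic, and work with $\kk$-algebras and right modules. Gelfand-Kirillov dimension is \emph{exact} for an algebra $A$ if
\[
\GKdim M=\max\{\GKdim M',\ \GKdim M/M'\}
\]
whenever $M'$ is a submodule of a finitely generated $A$-module $M$. Bergman \cite{Be} showed that exactness can fail, but his algebra is not noetherian. It does hold if $A$ has a finite dimensional filtration whose associated graded ring is finitely generated and noetherian \cite{Ta}, and also if $A$ is a noetherian PI algebra \cite{Le}. Whether it holds for every noetherian algebra is an old problem, which to our knowledge has remained open; see \cite{KL} and \cite[Chapter~8]{MR} for background. In this note we show that it does not.

Recall that
\[
\GKdim M=\sup_{M_0,W}\ \limsup_{N\to\infty}\ \log_N\dim_\kk (M_0W^N),
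\]
where $M_0\subseteq M$ and $1\in W\subseteq A$ run over finite dimensional subspaces. For general algebras this number need not be an integer \cite{BK}. We know of no earlier example of a non-integral value for a finitely generated module over a noetherian algebra. Our main result settles both points.

\begin{theorem}\label{mainthm}
Fix real numbers $\alpha\geq 2$ and $0<\gamma\leq 1$. There is a simple noetherian domain $A$ with the following properties.

{\rm (1)} $A$ has a simple module $S$ with $\GKdim S=\alpha$.

{\rm (2)} For each $r\geq 1$ there is a cyclic $A$-module $M_r$ of length $r$, with every composition factor isomorphic to $S$, such that
\[
\GKdim M_r=\alpha+(r-1)\gamma .
\]
In particular, the sequence $0\to S\to M_2\to S\to 0$ shows that Gelfand-Kirillov dimension is not exact for $A$.
\end{theorem}

The algebra $A$ is not finitely generated, and it has infinite Gelfand-Kirillov dimension. We do not settle the problem for algebras satisfying either of these further finiteness conditions.

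Our use of an infinite orbit echoes the work of Rogalski, Sierra and Stafford \cite{RSS}, who build on \cite{AS}. They twist an elliptic curve by an automorphism with no finite orbit, and find that arbitrary subalgebras of the resulting ring are noetherian: along an ascending chain, a non-negative integer can drop only finitely often. Here we prescribe the values and first derivatives of a function at every point of an infinite orbit. The analogue of the elliptic curve is a Dedekind scheme $\Spec C$ whose closed points form one such orbit, and $A=C[t^{\pm1};\sigma]$. The module $S$ sees only the values, while $M_2$ also sees the derivatives. Our requirement that a nonzero function vanish at only finitely many points of the orbit is the critical density of \cite{ASZ}. Building principal ideal domains with prescribed residue fields is a classical technique; see, for example, \cite{He}.

Section~\ref{RESULT} contains the construction and the proof, and Section~\ref{QUESTIONS} discusses what remains open.

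\section{The result}\label{RESULT}

Put $\beta=\alpha-2$. Choose a countably infinite subfield $\kk_0\subset\kk$ such that $\kk$ is not a finitely generated field extension of $\kk_0$. One can take $\mathbb Q$ in characteristic zero and $\bigcup_j\mathbb F_{p^{2^j}}$ in characteristic $p$. Let
\[
\kk[u]=\kk[u_n : n\in\ZZ]
\]
be a polynomial ring, with field of fractions $F$, and let $\sigma$ be the $\kk$-automorphism of $F$ with $\sigma(u_n)=u_{n+1}$.

Let $y$ be another variable. Define integers $d_n\geq0$ and monomials $b_n\in\kk_0[y]$ by
\[
d_n=\begin{cases}0& n\leq 0,\\ 1& n=1,\\ \lfloor n^\beta\rfloor-\lfloor (n-1)^\beta\rfloor& n\geq 2,\end{cases}
\qquad\qquad
b_n=\begin{cases} y^{\,2^{\lfloor |n|^\gamma\rfloor}}& n<0,\\ 1& n\geq 0.\end{cases}
\]
Since $0<\gamma\leq1$, for every $N\geq 1$ we have
\begin{equation}\label{counts}
\sum_{|n|\leq N}d_n=\lfloor N^\beta\rfloor
\qquad\text{and}\qquad
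\#\{b_n: |n|\leq N\}=\lfloor N^\gamma\rfloor+1 .
\end{equation}
The $b_n$ will be the prescribed derivatives. The prescribed values are given by the next lemma. For $g\in\kk[u]$ and a sequence $a=(a_n)$ in $\kk[y]$, we write $g(a)$ for the result of substituting $a_n$ for each $u_n$.

\begin{lemma}\label{choice}
There exist $c_n\in\kk_0$, for $n\in\ZZ$, such that the polynomials $a_n=y^{d_n}+c_n$ satisfy:
\begin{itemize}
\item[(i)] the $a_n$ are nonzero and pairwise coprime;
\item[(ii)] if $0\neq g\in\kk[u]$, then $(\sigma^ng)(a)\neq0$ for all but finitely many $n\in\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
List the integers as $n_1,n_2,\dots$ and the nonzero elements of $\kk_0[u]$ as $g_1,g_2,\dots$. Call the pair $(j,n)$ \emph{active} if $\sigma^ng_j$ involves none of $u_{n_1},\dots,u_{n_j}$. For fixed $j$, all but finitely many pairs $(j,n)$ are active.

We choose $c_{n_1},c_{n_2},\dots$ in turn. After each step we require that, for every active pair, the substitutions made so far leave $\sigma^ng_j$ a nonzero polynomial over $\kk_0[y]$ in the remaining variables. Consider step $s$. An active pair for which $\sigma^n g_j$ involves $u_{n_s}$ has $j<s$, and each $g_j$ has only finitely many shifts involving $u_{n_s}$. So only finitely many active pairs are affected, and each of them rules out finitely many values of $c_{n_s}$. Finitely many further values make $a_{n_s}$ zero, or give it a root in common with an earlier $a_n$. As $\kk_0$ is infinite, a choice is possible. This gives (i), and gives (ii) for $g\in\kk_0[u]$.

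A general $g\neq0$ is a finite sum $\sum\lambda_ih_i$, with $0\neq h_i\in\kk_0[u]$ and with the $\lambda_i\in\kk$ linearly independent over $\kk_0$. Since each $a_n$ lies in $\kk_0[y]$, the equation $(\sigma^ng)(a)=0$ forces $(\sigma^nh_1)(a)=0$. Hence (ii) holds for $g$.
\end{proof}

The ring $\kk_0[[z]]$ is uncountable, so it contains elements $\tau_n$, for $n\in\ZZ$, that are algebraically independent over $\kk_0(z)$. They remain algebraically independent over $\kk(y,z)$, because $\kk(y)$ and $\kk_0((z))$ are linearly disjoint over $\kk_0$ inside $\kk(y)((z))$. We therefore obtain an embedding of fields over $\kk$,
\[
\iota:F\longrightarrow \kk(y)((z)),\qquad \iota(u_n)=a_n+b_nz+\tau_nz^2 .
\]
For $f\in F$, let $v_n(f)$ be the order in $z$ of $\iota(\sigma^nf)$. Each $v_n$ is a discrete valuation of $F$. If $g\in\kk[u]$, then the constant term of $\iota(\sigma^ng)$ is $(\sigma^ng)(a)$. Lemma~\ref{choice}(ii) thus gives
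\begin{equation}\label{finite}
\text{for each } f\in F^\times,\quad v_n(f)=0 \text{ for all but finitely many } n .
\end{equation}
Now set
\[
C=\{f\in F: v_n(f)\geq0\text{ for all }n\},\qquad P_n=\{f\in C: v_n(f)>0\},\qquad P=P_0 .
\]
Clearly $\sigma(C)=C$ and $P_n=\sigma^{-n}(P)$. Every $u_n$ is a unit of $C$, by Lemma~\ref{choice}(i).

\begin{proposition}\label{PID}
The ring $C$ is a principal ideal domain. Its maximal ideals are the $P_n$, and these are pairwise distinct. For each $r\geq1$, the map $\iota$ induces an embedding of $\kk$-algebras
\[
C/P^r\hookrightarrow \kk(y)[z]/(z^r).
\]
\end{proposition}

\begin{proof}
Let $f,g\in C$ be nonzero. They lie in $\kk_1(u_n:n\in\ZZ)$ for some subfield $\kk_1\subset\kk$ that is finitely generated over $\kk_0$. By the choice of $\kk_0$, there is $\lambda\in\kk\smallsetminus\kk_1$. For every $n$, the series $\iota(\sigma^nf)$ and $\iota(\sigma^ng)$ have coefficients in $\kk_1(y)$, a field that does not contain $\lambda$. So the leading terms of $\iota(\sigma^nf)$ and $\lambda\,\iota(\sigma^ng)$ cannot cancel, and
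\[
v_n(f+\lambda g)=\min\{v_n(f),v_n(g)\}\qquad\text{for all }n .
\]
Thus $f+\lambda g$ divides both $f$ and $g$ in $C$, and $fC+gC=(f+\lambda g)C$. It follows that every finitely generated ideal of $C$ is principal.

For $0\neq f\in C$, the sum $\sum_nv_n(f)$ is a non-negative integer, by \eqref{finite}. It drops strictly when $fC$ is replaced by a strictly larger principal ideal. Hence every ascending chain of finitely generated ideals stabilises, and $C$ is a principal ideal domain.

We have $a_0\in\kk$ and $b_0=1$, so $u_0-a_0\in C$ and $v_0(u_0-a_0)=1$. Therefore $P$ is a nonzero prime ideal, and so every $P_n$ is maximal. Each non-unit of $C$ lies in some $P_n$, so there are no other maximal ideals. If $P_n=P$ for some $n\neq 0$, then $u_0-a_0\in P_{jn}$ for all $j$, contradicting \eqref{finite}. Hence the $P_n$ are distinct.

Finally, write $P=\pi C$. A nonzero $f\in C$ has the form $\pi^ef'$ with $f'\in C\smallsetminus P$, and then $v_0(f)=e\,v_0(\pi)$. Taking $f=u_0-a_0$ shows that $v_0(\pi)=1$. So $P^r=\{f\in C:v_0(f)\geq r\}$, which proves the last assertion.
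\end{proof}

We keep the generator $\pi$ of $P$, and define
\[
A=C[t^{\pm1};\sigma],\qquad M_r=A/\pi^rA=\bigoplus_{n\in\ZZ}(C/P^r)\,t^n,\qquad S=M_1 .
\]
Here $tf=\sigma(f)t$ for $f\in C$.

\begin{corollary}\label{simple}
The algebra $A$ is a simple noetherian domain and $S$ is a simple $A$-module. The module $M_r$ has length $r$, and all its composition factors are isomorphic to $S$.
\end{corollary}

\begin{proof}
A skew Laurent extension of a noetherian domain is a noetherian domain \cite[Theorem~1.4.5]{MR}. A proper $\sigma$-stable ideal of $C$ lies in every $P_n$, and so is zero by \eqref{finite}. As $\sigma$ has infinite order, $A$ is simple by \cite[Theorem~1.8.5]{MR}.

The summand $(C/P)t^n$ of $S$ is a simple $C$-module with annihilator $P_n$. These summands are pairwise non-isomorphic, so a nonzero submodule of $S$ contains one of them. Applying powers of $t$, it contains them all. Thus $S$ is simple. Left multiplication by $\pi^i$ gives $S\cong\pi^iA/\pi^{i+1}A$, and the last assertion follows.
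\end{proof}

It remains to measure the growth of $M_r$. Write $m=1+\pi^rA$ for its generator. Any finite dimensional subspace of $A$ lies in a power of a space of the form
\begin{equation}\label{frame}
W=\kk+\kk t+\kk t^{-1}+\kk f_1+\dots+\kk f_s,\qquad f_i\in C .
\end{equation}
So it suffices to consider $\dim_\kk mW^N$ for these spaces. In the two estimates below, implied constants may depend on $r$ and $W$, but not on $N$.

\begin{lemma}\label{upper}
For $W$ as in \eqref{frame}, we have $\dim_\kk mW^N=O(N^{2+\beta+(r-1)\gamma})$.
\end{lemma}

\begin{proof}
Let $U_N\subseteq\kk(y)[z]/(z^r)$ be spanned by the images under $\iota$ of the products of at most $N$ elements $\sigma^j(f_i)$ with $|j|\leq N$. Moving the powers of $t$ to the right in each word, and using Proposition~\ref{PID}, we see that
\[
\dim_\kk mW^N\leq(2N+1)\dim_\kk U_N .
\]

By a \emph{term} we mean an element $y^ez^l\mu$ of $\kk(y)[z]/(z^r)$, where $e,l\geq0$ and $\mu$ is a product of at most $l$ of the $b_n$. For an integer $D\geq 0$ and a set $I\subseteq\ZZ$, let $T(D,I)$ be the $\kk$-span of the terms with $e\leq D$ in which only the $b_n$ with $n\in I$ are used. Then
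\begin{equation}\label{mult}
T(D,I)\,T(D',I')\subseteq T(D+D',I\cup I').
\end{equation}
Since $\tau_n\in\kk[[z]]$, both $a_n$ and $\iota(u_n)$ lie in $T(d_n,\{n\})$.

Choose $0\neq h\in\kk[u]$ with $hf_i\in\kk[u]$ for all $i$. Choose $c$ so that $h$ and the $hf_i$ involve only the $u_n$ with $|n|\leq c$. We claim that there are nonzero polynomials $q_j\in\kk[y]$ and integers $D_j\geq\deg q_j$, for $j\in\ZZ$, such that
\begin{equation}\label{clear}
q_j\,\iota(\sigma^jf_i)\in T\bigl(D_j,[j-c,j+c]\bigr)\ \text{ for all } i,
\qquad\text{and}\qquad \sum_{|j|\leq N}D_j=O(N^\beta).
\end{equation}

Put $H_j=(\sigma^jh)(a)$. Suppose first that $H_j\neq0$. Then $\eta=H_j-\iota(\sigma^jh)$ is divisible by $z$, and so, modulo $z^r$,
\[
H_j^r\,\iota(\sigma^jf_i)=\iota\bigl(\sigma^j(hf_i)\bigr)\sum_{l=0}^{r-1}\eta^lH_j^{\,r-1-l}.
\]
The right side is a polynomial over $\kk$ in the $a_n$ and $\iota(u_n)$ with $|n-j|\leq c$, and its total degree is bounded independently of $j$. By \eqref{mult}, we may take $q_j=H_j^r$ and $D_j=c'(d_{j-c}+\dots+d_{j+c})$, for a constant $c'$.

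By Lemma~\ref{choice}(ii), only finitely many $j$ have $H_j=0$. For each of these, let $q_j$ be a common denominator of the coefficients of $1,z,\dots,z^{r-1}$ in the series $\iota(\sigma^jf_i)$, and take $D_j$ sufficiently large. Together with \eqref{counts}, this proves \eqref{clear}.

Now let $Q=\prod_{|j|\leq N}q_j^N$. By \eqref{mult} and \eqref{clear},
\[
Q\,U_N\subseteq T\Bigl(N\sum_{|j|\leq N}D_j,\ [-N-c,N+c]\Bigr).
\]
A nonzero term has $l\leq r-1$. For the terms spanning the right side there are therefore $O(N^{1+\beta})$ choices of $e$, at most $r$ choices of $l$, and, by \eqref{counts}, $O(N^{(r-1)\gamma})$ choices of $\mu$. Multiplication by $Q$ is injective, so $\dim_\kk U_N=O(N^{1+\beta+(r-1)\gamma})$, as required.
\end{proof}

\begin{lemma}\label{lower}
Let $W$ be spanned by $1$, $t^{\pm1}$ and $u_0^{\pm1}$. There is $\varepsilon>0$ such that
\[
\dim_\kk mW^{7N}\geq\varepsilon N^{2+\beta+(r-1)\gamma}\qquad\text{for all } N\gg0 .
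\]
\end{lemma}

\begin{proof}
We first produce powers of $y$ cheaply. Let $1\leq n\leq N$ and $0\leq e<d_n$. We claim that $e$ is a sum of $O(\log N)$ of the integers $d_1,\dots,d_N$, with repetition allowed. If $\beta\leq1$, then $d_n\leq 1$ and $e=0$. If $\beta>1$, then $d_p\geq1$ for all $p\geq 1$, and there is a constant $\kappa>1$ with $d_{p+1}\leq\kappa d_p$ for all $p\geq1$. When $e\geq1=d_1$, choose $p<n$ with $d_p\leq e<d_{p+1}$. Then $0\leq e-d_p<(1-\kappa^{-1})e$. Since $e\leq N^\beta$, iterating this step proves the claim. The constant term of $\iota(u_p-c_p)$ is $y^{d_p}$. Hence there is a product $Y_e$ of $O(\log N)$ elements $u_p-c_p$, with $1\leq p\leq N$, such that $\iota(Y_e)$ has constant term $y^e$.

Next, put $J=\lfloor N^\gamma\rfloor$. For each integer $i$ with $J/2<i\leq J$, choose $p(i)\in[-N,-1]$ with $b_{p(i)}=y^{2^i}$. As $p(i)<0$, we have $a_{p(i)}\in\kk$. So $w_i=u_{p(i)}-a_{p(i)}$ lies in $C$, and $\iota(w_i)\equiv y^{2^i}z$ modulo $z^2$.

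Consider the elements
\begin{equation}\label{words}
\Bigl(\prod_{i\in I}w_i\Bigr)\,Y_e\,u_n^{-j}\,t^{\,l},
\end{equation}
where $I$ is a set of $r-1$ integers in $(J/2,J]$, and
\[
1\leq n\leq N,\qquad 0\leq e<d_n,\qquad 1\leq j\leq N,\qquad |l|\leq N .
\]
Apart from $t^l$, such an element is a product of at most $N+O(\log N)$ commuting factors, each of the form $t^pxt^{-p}$ with $x\in W$ and $|p|\leq N$. If we arrange the factors in order of increasing $p$ and cancel, at most $5N$ letters $t^{\pm1}$ remain, including those from $t^l$. Thus the elements \eqref{words} lie in $W^{7N}$ for $N\gg0$.

Under the embedding of Proposition~\ref{PID}, the image of \eqref{words} in $M_r$ is
\[
y^{E(I)}\cdot\frac{y^e}{a_n^{\,j}}\cdot z^{r-1}\,t^{\,l},\qquad\text{where } E(I)=\sum_{i\in I}2^i .
\]
We check that these images are linearly independent over $\kk$. Distinct values of $l$ give distinct summands of $M_r$, so we may fix $l$. The $a_n$ are pairwise coprime and $\deg a_n=d_n$. By uniqueness of partial fractions, the $N\lfloor N^\beta\rfloor$ functions $y^e/a_n^j$ are linearly independent. Let $L$ be their span. A nonzero element of $L$ has degree (that of its numerator minus that of its denominator) in the interval $[-N^{1+\beta},-1]$. The integers $E(I)$ are distinct multiples of $2^{\lceil J/2\rceil}$, and $2^{\lceil J/2\rceil}>N^{1+\beta}$ for $N\gg0$, because $\gamma>0$. So the ranges of degrees occurring in the spaces $y^{E(I)}L$ are disjoint, and the sum of these spaces is direct.

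Counting the elements \eqref{words}, we conclude that
\[
\dim_\kk mW^{7N}\ \geq\ (2N+1)\,N\lfloor N^\beta\rfloor\binom{\lceil J/2\rceil}{r-1}\qquad\text{for } N\gg0 ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Lemmas~\ref{upper} and~\ref{lower} give
\[
\GKdim M_r=2+\beta+(r-1)\gamma=\alpha+(r-1)\gamma .
\]
The case $r=1$ gives $\GKdim S=\alpha$. The other assertions are contained in Corollary~\ref{simple}.
\end{proof}

\section{Questions and Comments}\label{QUESTIONS}

The failure of exactness cannot be repaired by allowing a bounded error, even over one fixed algebra. Indeed, there is an exact sequence $0\to M_r\to M_{2r}\to M_r\to0$, and
\[
\GKdim M_{2r}-\GKdim M_r=r\gamma .
\]
If we take $\alpha=2$, then $S$ has integral dimension while $\GKdim M_2$ can be any number in the interval $(2,3]$. So integrality is not preserved by extensions either.

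The space $W$ of Lemma~\ref{lower} generates the group algebra of the wreath product $\ZZ\wr\ZZ$, and $A$ lies between this group algebra and its division ring of fractions. All the growth of the modules $M_r$ is therefore already visible over the group algebra. The work done by the infinite orbit is to enlarge that algebra to a noetherian one, while Lemma~\ref{upper} shows that the enlargement creates no further growth. If $\kk$ is countable, then so is $A$.

Since $A$ contains the polynomial ring $\kk[u]$, we have $\GKdim A=\infty$. Moreover, $A$ is not finitely generated. To see this, note that the denominators of the coefficients of elements of a finitely generated subalgebra involve only finitely many $\sigma$-orbits of irreducible polynomials. However, $(u_0+\lambda)^{-1}\in C$ for every $\lambda\in\kk\smallsetminus\kk_0$. Both features come from the infinitely many independent variables, which are what allowed us to choose the $b_n$ at will. This leaves the following question.

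\begin{question}
Let $A$ be a noetherian algebra that is finitely generated, or that has finite Gelfand-Kirillov dimension. Is Gelfand-Kirillov dimension exact for $A$? Is the dimension of each finitely generated $A$-module an integer whenever it is finite?
\end{question}

In particular, Theorem~\ref{mainthm} concerns modules. It does not decide whether the Gelfand-Kirillov dimension of a noetherian algebra can itself be finite and non-integral.

\begin{thebibliography}{ASZ}

\bibitem[ASZ]{ASZ} M. Artin, L. W. Small and J. J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[AS]{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[Be]{Be} G. M. Bergman, \emph{Gelfand-Kirillov dimension can go up in extension modules}, Comm. Algebra \textbf{9} (1981), 1567--1570.

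\bibitem[BK]{BK} W. Borho and H. Kraft, \emph{\"Uber die Gelfand-Kirillov-Dimension}, Math. Ann. \textbf{220} (1976), 1--24.

\bibitem[He]{He} R. C. Heitmann, \emph{PID's with specified residue fields}, Duke Math. J. \textbf{41} (1974), 565--582.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised ed., Graduate Studies in Mathematics, vol.~22, Amer. Math. Soc., 2000.

\bibitem[Le]{Le} T. H. Lenagan, \emph{Gelfand-Kirillov dimension is exact for Noetherian PI algebras}, Canad. Math. Bull. \textbf{27} (1984), 247--250.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised ed., Graduate Studies in Mathematics, vol.~30, Amer. Math. Soc., 2001.

\bibitem[RSS]{RSS} D. Rogalski, S. J. Sierra and J. T. Stafford, \emph{Algebras in which every subalgebra is noetherian}, arXiv:1112.3869.

\bibitem[Ta]{Ta} P. Tauvel, \emph{Sur la dimension de Gelfand-Kirillov}, Comm. Algebra \textbf{10} (1982), 939--963.

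\end{thebibliography}
\end{document}
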